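# A short proof of the exact minimum degree threshold for perfect matchings in hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lu, Wang and Yuan recently determined the exact minimum $d$-degree that forces a perfect matching in a large $k$-uniform hypergraph. We give a short, self-contained proof for all $k\ge3$ and $1\le d\le k-1$. It uses no absorption, nibble or regularity lemma. A single exchange argument shows that if there is no perfect matching, then a small random sample has a linear or a divisibility obstruction. The degree condition turns this obstruction into one of the two extremal configurations.

## 1. Introduction

Fix $k\ge 3$ and $1\le d\le k-1$, and put
$$r=k-d,\qquad c=1-(1-1/k)^r .$$
For a $k$-uniform hypergraph ($k$-graph) $H$, let $\delta_d(H)$ be the least number of edges containing a $d$-set of vertices. For $n$ divisible by $k$, let $m_d(k,n)$ be the least $m$ such that every $n$-vertex $k$-graph with $\delta_d(H)\ge m$ has a perfect matching.

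There are two standard $k$-graphs on an $n$-set $V$ with no perfect matching.

* The *space barrier* consists of all $k$-sets meeting a fixed set of size $n/k-1$. Its minimum $d$-degree is
$$s_d(k,n)=\binom{n-d}{r}-\binom{n-n/k+1-d}{r}.$$
* For $A\subseteq V$ and $q\in\{0,1\}$, let $\mathcal P(A,q)$ consist of all $k$-sets $e$ with $|e\cap A|\equiv q \pmod 2$. It is a *parity barrier* if $|A|\not\equiv qn/k\pmod 2$. Let $\delta_{\rm div}(n,k,d)$ be the largest minimum $d$-degree of a parity barrier.

**Theorem 1** (Han, Lu, Wang and Yuan [7])**.** *For all sufficiently large $n$ divisible by $k$,*
$$m_d(k,n)=\max\{s_d(k,n),\ \delta_{\rm div}(n,k,d)\}+1 .$$

The two barriers give the lower bound, so only the upper bound needs proof.

### Previous work

Theorem 1 was conjectured by Treglown and Zhao [18], and for $d=1$ by Kühn, Osthus and Treglown [9]. Earlier known cases include $d=k-1$ [16] and $d\ge k/2$ [17]. Alon, Frankl, Huang, Rödl, Ruciński and Sudakov [1] reduced the asymptotic problem to fractional matchings and linked it to small-deviation inequalities; see also Ferber and Jain [5]. The required inequality, conjectured by Feige, was proved in 2026 [6, 15] using a theorem of Vlassis and Thomas [19].

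To my knowledge, the only previous proof of Theorem 1 is that of [7]. It has two branches.

* For $c<1/2$, it combines the fractional threshold with the main theorem of [18]. That theorem rests on an absorbing theorem, a rounding lemma for fractional matchings, and the extremal analysis in [17].
* For $c>1/2$, it uses the Hàn–Person–Schacht absorbing lemma, the Frankl–Rödl nibble, a theorem of Aharoni, Holzman and Jiang, two lemmas of Lu, Yu and Yuan [12], and the stability theorem of Cao, Liu and Zhang [2]. The last of these uses weak hypergraph regularity, the work in [19], and the equality case of Grünbaum's inequality.

Ling [11] proved the more general conjecture of Samuels. Building on this, Milojević and Sudakov [14] gave a short proof of Feige's inequality and of the asymptotic fractional threshold. They do not reprove the exact theorem.

### What is new

The contribution is a new proof of the whole of Theorem 1 that assumes none of the results above. It has three simplifications.

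1. One exchange argument (Section 3) replaces absorption, the construction of an almost perfect matching, and the rounding of fractional matchings.
2. Keeping an error term in the short proof of Feige's inequality (Section 2) removes the need for the stability theorem of [2].
3. The same argument covers $c<1/2$ and $c>1/2$. Both barriers come from one dichotomy (Lemma 4), and both extremal cases are finished by one short lemma (Lemma 7).

Several ideas are borrowed. Using complete blow-ups of small sampled subgraphs in place of regularity is due to Lang [10]. Here we sample the edges of a maximum matching rather than vertices, so that one blow-up enlarges the matching. Viewing the barriers through cones and lattices is due to Keevash and Mycroft [8]. Further credits appear where they are used.

We quote only two textbook facts.

* **Farkas' lemma.** If $z\in\mathbb Q^N$ is not a nonnegative rational combination of $g_1,\dots,g_s\in\mathbb Q^N$, then some $w\in\mathbb Q^N$ has $w\cdot z<0$ and $w\cdot g_i\ge0$ for all $i$.
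* **Bounded differences** [13]**.** Let $F$ be a function of at most $t$ independent random variables, and suppose that changing one variable changes $F$ by at most $a$. Then $\mathbb P(|F-\mathbb EF|\ge\varepsilon)\le 2\exp(-2\varepsilon^2/(ta^2))$.

## 2. Feige's inequality with an error term

**Lemma 2.** *Let $X_1,\dots,X_r$ be independent nonnegative random variables, each with finitely many values and mean at most $1$. Let $S=X_1+\dots+X_r$. Then*
$$\mathbb P(S<k)\ \ge\ \Big(1-\frac1k\Big)^r+\frac{1}{6k^2}\,\mathbb E\big[S\,\mathbf 1_{S<k}\big].$$

The induction below is Ling's [11], in the streamlined form of [14], which credits a simplification by Han. A related refinement by Han and Nie is described in [11]. Our addition is to keep the slack in a form that survives the reduction to two-valued variables.

*Proof.* The difference of the two sides is an affine function of the law of each $X_i$. The laws on a given finite set with a given mean form a polytope whose vertices have at most two atoms. So we may assume that each $X_i$ takes at most two values.

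Put
$$p=\mathbb P(S<k),\qquad \theta=k-\mathbb ES,\qquad \rho=k-\mathbb E[S\mid S<k].$$
Since $\mathbb ES\le r<k$, we have $p>0$ and $1\le d\le\theta\le\rho\le k$. We claim that
$$p\ge(1-1/\rho)^{\rho-\theta},\tag{1}$$
where $0^0=1$. We use induction on the number of nonconstant variables. The claim is trivial if $p=1$. Otherwise $\rho>1$ and some variable is nonconstant.

Conditionally on $S<k$, we have $\sum_i\operatorname{Cov}(S,X_i)=\operatorname{Var}S\ge0$. So some nonconstant $X_i$ has nonnegative conditional covariance with $S$. If $u$ is the smaller of its two values, this says that
$$\mathbb E[S\mid S<k,\ X_i=u]\le \mathbb E[S\mid S<k].$$
Let $S'$ be the sum with $X_i$ replaced by the constant $u$, and define $p',\theta',\rho'$ accordingly. By independence, the last inequality reads $\rho'\ge\rho$.

Let $\mu=\theta'-\theta=\mathbb EX_i-u\le1$. As $X_i$ is independent of $S'$,
$$p\rho=\mathbb E\max\{k-S,0\}\ \ge\ \mathbb E\big[(k-S)\mathbf 1_{S'<k}\big]=p'(\rho'-\mu).$$
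Thus $p\ge p'(1-\Delta/\rho)$, where $\Delta=\mu+\rho-\rho'\le1$. Also $\Delta\ge0$, because $p\le p'$. The induction hypothesis, the bound $\rho'\ge\rho$ and Bernoulli's inequality now give
$$p\ \ge\ (1-1/\rho)^{\rho'-\theta'}(1-1/\rho)^{\Delta}=(1-1/\rho)^{\rho-\theta}.$$
This proves (1).

Let $f(x)=(1-1/x)^{x-d}$. By (1), $p\ge f(\rho)$. For $d<x\le k$,
$$(\log f)'(x)=\log\Big(1-\frac1x\Big)+\frac{x-d}{x(x-1)}\le\log\Big(1-\frac1x\Big)+\frac1x\le-\frac1{2k^2}.$$
Hence $p\ge f(k)\big(1+\frac{k-\rho}{2k^2}\big)$. The lemma follows, since $f(k)=(1-1/k)^r>1/3$ and $k-\rho\ge\mathbb E[S\mathbf 1_{S<k}]$. ∎

## 3. The exchange argument

This section uses no degree condition. Let $H$ be a $k$-graph with no perfect matching on an $n$-set $V$, where $k\mid n$.

Fix a partition $\Pi$ of $V$ into $k$-sets, called *blocks*, such that as many blocks as possible are edges. Fix a block $Q_0$ that is not an edge. Number the vertices of each block from $1$ to $k$.

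A *sample* is a tuple $(Q_1,\dots,Q_t)\in\Pi^t$. It is *proper* if $Q_0,Q_1,\dots,Q_t$ are distinct. For a proper sample, put $U=Q_1\cup\dots\cup Q_t$. An edge of $H$ inside $Q_0\cup U$ is *crossing* if it has at most one vertex in each block. Let $R$ be the $k$-graph on $U$ formed by the crossing edges inside $U$.

A proper sample is *augmenting* if, for some $b\ge1$, there is a multiset of crossing edges that covers each vertex of $Q_0$ exactly once and each vertex of $U$ exactly $b$ times.

**Lemma 3.** *If $n\ge n_0(k,t)$, then fewer than half of all samples are augmenting.*

*Proof.* We use a theorem of Erdős [4]: for fixed $t$, $b$ and $\eta>0$, and large $m$, every subset of $[m]^t$ of density at least $\eta$ contains a product of $t$ sets of size $b$. To see this, choose $b$ values of the last coordinate independently and uniformly. By convexity, the intersection of the corresponding sections has expected density at least $\eta^b$ in $[m]^{t-1}$. So some $b$ distinct values give density at least $\eta^b/2$, and induction on $t$ applies.

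Label the $j$th vertex of $Q_i$ by $(i,j)$. The crossing edges of a proper sample then form a $k$-graph on $\{0,\dots,t\}\times[k]$, which we call its *pattern*. The number of patterns is bounded in terms of $k$ and $t$. The pattern determines whether the sample is augmenting and, if so, the least possible $b$.

Suppose that at least half of the samples are augmenting. By the pigeonhole principle and Erdős's theorem, there are an augmenting pattern, with parameter $b$, and sets $\Pi_1,\dots,\Pi_t$ of $b$ blocks each, such that every sample in $\Pi_1\times\dots\times\Pi_t$ is proper and has this pattern. In particular, the sets $\Pi_i$ are disjoint and do not contain $Q_0$.

Take the multiset of pattern edges witnessing that the pattern is augmenting. For $i\ge1$, the label $(i,j)$ occurs $b$ times. Replace these occurrences by the $j$th vertices of the $b$ blocks of $\Pi_i$, using each once. Replace $(0,j)$ by the $j$th vertex of $Q_0$.

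Each resulting $k$-set uses at most one block from each $\Pi_i$. These blocks extend to a sample in $\Pi_1\times\dots\times\Pi_t$, so the $k$-set is an edge of $H$. We have therefore partitioned the union of $Q_0$ and the blocks of $\Pi_1,\dots,\Pi_t$ into edges. Since $Q_0$ is not an edge, this contradicts the choice of $\Pi$. ∎

For a $k$-graph $G$ and a $(k-1)$-set $T$, write $N_G(T)=\{v:T\cup\{v\}\in G\}$. For a real function $w$ on vertices, write $w(X)=\sum_{v\in X}w(v)$.

**Lemma 4.** *Suppose that a proper sample is not augmenting, and that every vertex of $Q_0$ lies in a crossing edge. Then one of the following holds.*

* **(i)** *There is a nonzero $w:U\to\mathbb R$ with $w(U)\le0$ and $w(e)\ge0$ for all $e\in R$.*
* **(ii)** *$U$ has a partition into two nonempty parts such that no set $N_R(T)$ meets both.*

*Proof.* Suppose that both fail. Let $\Sigma\subseteq\mathbb Z^U$ consist of the nonnegative integer combinations of $-\mathbf 1_U$ and the vectors $\mathbf 1_e$, $e\in R$.

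Since (i) fails, Farkas' lemma shows that every integer vector has a positive integer multiple in $\Sigma$. So if $g\in\Sigma$, then $-mg\in\Sigma$ for some $m\ge1$, and $-g=-mg+(m-1)g\in\Sigma$. Thus $\Sigma$ is a group.

It follows that $\mathbf 1_u-\mathbf 1_v\in\Sigma$ defines an equivalence relation on $U$, and that each $N_R(T)$ lies in one class. Since (ii) fails, there is only one class, and $R$ has an edge. Hence $\Sigma$ contains every integer vector whose coordinate sum is divisible by $k$.

For each $v\in Q_0$ choose a crossing edge $\{v\}\cup T_v$, so that $T_v\subseteq U$. The vector $-\sum_v\mathbf 1_{T_v}$ has coordinate sum $-k(k-1)$, so it lies in $\Sigma$. That is,
$$b\,\mathbf 1_U=\sum_{v\in Q_0}\mathbf 1_{T_v}+\mathbf 1_{e_1}+\dots+\mathbf 1_{e_s}$$
for some edges $e_i\in R$ and some integer $b$, necessarily positive. So the sample is augmenting, a contradiction. ∎

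## 4. A counterexample is close to a barrier

Suppose that Theorem 1 is false. Then for every $t$ we can choose a $k$-graph $H$ with no perfect matching, on $n\ge\max\{t^3,n_0(k,t)\}$ vertices with $k\mid n$, such that
$$\delta_d(H)>\max\{s_d(k,n),\ \delta_{\rm div}(n,k,d)\}.\tag{2}$$
From now on, asymptotic notation refers to $t\to\infty$. Estimates are uniform over vertices and sets of vertices, and we pass to subsequences freely.

"Random vertices" are always independent and uniform. The *density* of a $j$-set in a $k$-graph is the probability that it forms an edge together with $k-j$ random vertices.

We have $s_d(k,n)=(c+o(1))\binom nr$. Taking $q=0$ and $|A|$ an odd integer nearest to $n/2$ gives $\delta_{\rm div}(n,k,d)\ge(1/2-o(1))\binom nr$. So, by (2) and averaging, in $H$
$$\text{$d$-sets have density at least }\max\{c,\tfrac12\}-o(1),\quad\text{and vertices at least }\tfrac12-o(1).\tag{3}$$

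**Lemma 5.** *With probability $1-o(1)$, a uniformly random sample is proper, and each of the following probabilities changes by at most $t^{-1/3}$ when the random vertices are drawn from $U$ instead of $V$.*

* **(a)** *For $J\subseteq Q_0\cup U$ with $1\le|J|<k$: the probability that $J$ and $k-|J|$ random vertices form an edge of $H$.*
* **(b)** *For a $(k-1)$-set $T\subseteq U$ and $0\le j\le k$: the probability that $k$ random vertices form an edge of $H$ with exactly $j$ vertices in $N_H(T)$.*

*Proof.* Since $n\ge t^3$, the sample is proper with probability $1-o(1)$. For an arbitrary sample, draw a vertex from $U$ by choosing a random $i\in[t]$ and then a random vertex of $Q_i$.

Specify $J$ or $T$ by the labels of its vertices. This gives $O(t^k)$ quantities to control. Fix one, condition on the fewer than $k$ blocks containing the specified vertices, and let $F$ be the probability computed in $U$.

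Changing one of the other blocks changes $F$ by at most $k/t$. With probability $1-O(1/t)$, the indices $i$ that we draw are distinct and avoid those of the conditioned blocks. In that case, averaged over the sample, the vertices drawn are independent and uniform in $V$. So $\mathbb EF$ is within $O(1/t)$ of the probability computed in $V$. By the bounded differences inequality, the failure probability is $\exp(-\Omega(t^{1/3}))$. A union bound finishes the proof. ∎

By Lemma 3, we can fix a sample that has the properties in Lemma 5 and is not augmenting. Restricting to crossing edges changes the probability in (a) by $O(1/t)$, provided that $J$ has at most one vertex in each block. Therefore:

* every vertex of $Q_0$ lies in a crossing edge, so Lemma 4 applies;
* (3) holds in $R$ for all vertices, and for all $d$-sets with at most one vertex in each block.

**Proposition 6.** *Along a subsequence, there is a set $A_0\subseteq V$ satisfying one of the following.*

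* **(I)** *$r\ge2$, $|A_0|=n/k+o(n)$, and only $o(n^k)$ edges of $H$ avoid $A_0$.*
* **(II)** *$|A_0|=n/2+o(n)$, and for some $q$, all but $o(n^k)$ edges of $H$ lie in $\mathcal P(A_0,q)$.*

*Proof.* It suffices to find a $(k-1)$-set $T\subseteq U$ such that (I) or (II) holds with $R$, $|U|$, $N_R(T)$ in place of $H$, $n$, $A_0$. Indeed, $N_R(T)$ is then nonempty, so $T$ has at most one vertex in each block. Hence $N_R(T)$ and $N_H(T)\cap U$ differ in $O(1)$ vertices. Also $R$ and $H[U]$ differ in $O(t^{k-1})$ edges. Lemma 5 then transfers the conclusion to $A_0=N_H(T)$, using (a) for its size and (b) for the edges.

**Case (i) of Lemma 4.** We normalise the weights as in [1, 5]. Pick a vertex of least weight in each of $Q_1,\dots,Q_t$, and let $D$ consist of the $d$ lightest of these $t$ vertices. Let $U_D$ be the union of the blocks meeting $D$. Then $w(U_D)\ge k\,w(D)$, and every vertex of $U\setminus U_D$ is at least as heavy as every vertex of $D$.

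We claim that $w(D)<0$. Since $w\ne0$ and $w(U)\le0$, some vertex of $D$ has negative weight. If $w(D)\ge0$, then another vertex of $D$ has positive weight, and so does every vertex of $U\setminus U_D$. This gives $w(U)>0$, a contradiction.

Rescale so that $w(D)=-d$. Put $x=w+1$ on $U\setminus U_D$ and $x=0$ on $U_D$. Then $x\ge0$. Since $w(U_D)+|U_D|\ge0$, we also have $x(U)\le w(U)+|U|\le|U|$.

Let $y_1,\dots,y_r$ be random vertices of $U$, and put $S=\sum_i x(y_i)$. Let $\mathcal E$ be the event that $D\cup\{y_1,\dots,y_r\}\in R$. On $\mathcal E$ the $y_i$ lie outside $U_D$ and have total weight at least $d$, so $S\ge k$. By (3) and Lemma 2,
$$\max\{c,\tfrac12\}-o(1)\ \le\ \mathbb P(\mathcal E)\ \le\ \mathbb P(S\ge k)\ \le\ c-\frac{\mathbb P(1\le S<k)}{6k^2}.$$
Thus $c\ge1/2$, which forces $r\ge2$. Moreover, $\mathbb P(\mathcal E)$ and $\mathbb P(S\ge k)$ are both $c+o(1)$, and $\mathbb P(1\le S<k)=o(1)$.

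Let $U^-=\{v\in U:w(v)<0\}$. This set contains no edge of $R$. If all the $y_i$ lie in $U^-$, then $\mathcal E$ fails. Conversely, outside an event of probability $o(1)$, failure of $\mathcal E$ implies that $S<1$ and that no $y_i$ lies in $U_D$; then all the $y_i$ lie in $U^-$. So, with probability $1-o(1)$,
$$\mathcal E\text{ fails}\iff y_1,\dots,y_r\in U^-.\tag{4}$$
Hence $(|U^-|/|U|)^r=1-c+o(1)$, that is, $|U^-|=(1-1/k+o(1))|U|$.

By averaging, we can fix $y_1,\dots,y_{r-1}\in U^-$ so that (4) holds for all but $o(t)$ choices of $y_r$. Put $T=D\cup\{y_1,\dots,y_{r-1}\}$. Then $N_R(T)$ differs from $U\setminus U^-$ in $o(t)$ vertices, which gives (I).

**Case (ii) of Lemma 4.** This is a short form of the neighbourhood analysis in [18]. Let $\chi:U\to\{\pm1\}$ indicate the two parts. For $y\in U^k$, let $\sigma(y)=1$ if the entries of $y$ form an edge of $R$, and $\sigma(y)=-1$ otherwise. For $T\in U^{k-1}$, let $g(T)$ be the common value of $\chi$ on $\{u:\sigma(u,T)=1\}$, or $1$ if this set is empty.

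For each $u\in U$, the set $\{T:\sigma(u,T)=1\}$ has density at least $1/2-o(1)$ in $U^{k-1}$ and is contained in $\{T:g(T)=\chi(u)\}$. Both values of $\chi$ occur, so both level sets of $g$ have density $1/2+o(1)$. It follows that $\mathbb Eg=o(1)$ and that, for random $u$ and $T$,
$$\sigma(u,T)=\chi(u)g(T)\quad\text{with probability }1-o(1).\tag{5}$$

Consider the symmetric function $\psi(y)=\sigma(y)\chi(y_1)\cdots\chi(y_k)$. By (5), resampling $y_1$ changes $\psi$ with probability $o(1)$. By symmetry, the same holds for each coordinate. Resampling all coordinates in turn shows that two independent values of $\psi$ agree with probability $1-o(1)$. So there is a sign $\epsilon$ such that, with probability $1-o(1)$,
$$\sigma(y)=\epsilon\,\chi(y_1)\cdots\chi(y_k)\qquad\text{and}\qquad g(y_2,\dots,y_k)=\epsilon\,\chi(y_2)\cdots\chi(y_k).$$

The first identity shows that, for either part, all but $o(t^k)$ edges of $R$ meet that part in sets of the same parity. The second gives $(\mathbb E\chi)^{k-1}=\epsilon\,\mathbb Eg+o(1)=o(1)$, so both parts have size $(1/2+o(1))|U|$. Finally, by (5) and averaging, some $N_R(T)$ differs from one of the parts in $o(t)$ vertices. This gives (II). ∎

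## 5. The two extremal cases

We now find a perfect matching in each case of Proposition 6. The plan is the usual one [9, 12, 17]: adjust $A_0$ to a set $A$, use (2) to correct its size or parity, cover the atypical vertices, and match the rest.

The *type* of a $k$-set $e$ is $|e\cap A|$. All greedy choices below rest on one observation. A set of $u$ vertices meets at most $un^{k-1}$ edges, and at most $un^{k-2}$ edges through a given vertex outside it.

The last step in both cases is a weak form of a theorem of Daykin and Häggkvist [3].

**Lemma 7.** *Let $A,W\subseteq V$ satisfy $|W|=km$ and $|W\cap A|=jm$, where $j\in\{0,\dots,k\}$ and $m=\Omega(n)$ is an integer. If every vertex of $W$ lies in $o(n^{k-1})$ non-edges of type $j$, then $H[W]$ has a perfect matching.*

*Proof.* Arrange $W$ in an $m\times k$ array, with $W\cap A$ filling the first $j$ columns, so that as many rows as possible are edges. Suppose that some row is not an edge. Choose a uniformly random sequence of $k-1$ distinct other rows.

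The resulting $k\times k$ array splits into $k$ cyclic diagonals, each of type $j$. Each diagonal contains a fixed vertex of the non-edge row and is uniformly distributed over $(m-1)\cdots(m-k+1)=\Omega(n^{k-1})$ sets. So all $k$ diagonals are edges with probability $1-o(1)$. Using them as rows improves the array, a contradiction. ∎

### Case (I)

Consider any partition $V=A\cup B$, and write $|A|=n/k-\ell$. For a $d$-set $D\subseteq B$, let $\operatorname{miss}(D)$ count the non-edges that contain $D$ and meet $A$. Then
$$\deg_H(D)=\deg_{H[B]}(D)+\binom{n-d}r-\binom{|B|-d}r-\operatorname{miss}(D).$$
With $N=n-n/k+1-d$, the bound $\deg_H(D)>s_d(k,n)$ becomes
$$\deg_{H[B]}(D)-\operatorname{miss}(D)>\binom{N+\ell-1}{r}-\binom Nr.\tag{6}$$
The right side has absolute value $O((|\ell|+1)n^{r-1})$. For $\ell\ge1$, it is at least $(\ell-1)\binom N{r-1}$.

**Choosing $A$.** Let $B_0=V\setminus A_0$. Choose $\gamma=o(1)$ such that
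$$\gamma^3n\ge1,\qquad \big||A_0|-n/k\big|\le\gamma^3n,\qquad e(H[B_0])\le\gamma^3n^k.$$
Apply (6) to $(A_0,B_0)$ and sum over all $d$-sets $D\subseteq B_0$. Since $d\le k-2$, every $k$-set with one or two vertices in $A_0$ contains such a $D$. So only $O(\gamma^3n^k)$ of these $k$-sets are non-edges.

For $v\in V$, let $L(v)$ count the $(k-1)$-sets $T\subseteq B_0$ with $T\cup\{v\}\in H$. Define
$$A=\{v:L(v)\ge\gamma n^{k-1}\},\qquad B=V\setminus A,$$
$$Z=(A\cap B_0)\cup\Big\{v\in A_0:L(v)\le\tbinom{|B_0|}{k-1}-\gamma n^{k-1}\Big\}.$$
The bounds on edges inside $B_0$ and on non-edges with one vertex in $A_0$ give $|Z|=O(\gamma^2n)$. Also $A\triangle A_0\subseteq Z$, so $|A|=n/k-\ell$ with $|\ell|=O(\gamma^2n)$. With types taken relative to $A$, we have the following.

1. Every vertex of $B$ lies in $O(\gamma n^{k-1})$ edges of type $0$. This follows from the definition of $A$ and the bound on $|Z|$.
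2. Every vertex $v\in B\cup(A\setminus Z)$ lies in $O(\gamma n^{k-1})$ non-edges of type $1$. For $v\in A\setminus Z$, use the definition of $Z$. For $v\in B$, sum (6) over all $D$ with $v\in D\subseteq B$ and use item 1.
3. Every vertex lies in $\Omega(\gamma n^{k-1})$ edges of type $1$. For vertices of $A$, use the definition of $A$. For vertices of $B$, use item 2.

**Correcting the size.** If $\ell\le0$, greedily choose a matching of $|\ell|$ edges of type $2$. This is possible because there are $\Omega(n^k)$ such edges.

If $\ell\ge1$, then (6) shows that $H[B]$ has at least one edge, and has $\Omega((\ell-1)n^{k-1})$ edges. By item 1, a matching of at most $\ell-1$ edges in $H[B]$ meets only $O((\ell-1)\gamma n^{k-1})$ of them, so it is not maximal. We can therefore choose a matching of $\ell$ edges of type $0$.

In both cases, exactly a $1/k$ fraction of the uncovered vertices lie in $A$.

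**Finishing.** By item 3, we can greedily extend the matching by edges of type $1$ until it covers $Z$, since only $O(\gamma^2n)$ vertices are ever used. The uncovered set $W$ has size $n-o(n)$ and satisfies $|W\cap A|=|W|/k$. By item 2 and Lemma 7 with $j=1$, $H[W]$ has a perfect matching. Hence so does $H$.

### Case (II)

**Choosing $A$.** By (3), $H$ has at least $(1/2-o(1))\binom nk$ edges, while $\mathcal P(A_0,q)$ has $(1/2+o(1))\binom nk$ edges. So (II) implies that only $o(n^k)$ members of $\mathcal P(A_0,q)$ are non-edges of $H$. Hence there is a set $Z$ of $o(n)$ vertices such that every other vertex lies in $o(n^{k-1})$ of these non-edges.

Obtain $A$ from $A_0$ by switching the side of each $v\in Z$ that has fewer than half of its edges in $\mathcal P(A_0,q)$. Call a $k$-set *allowed* if it lies in $\mathcal P(A,q)$. Switching $v$ changes the parity of every set through $v$, and only $o(n^{k-1})$ $k$-sets through a vertex $v$ meet $Z\setminus\{v\}$. Therefore:

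* every vertex of $Z$ lies in $\Omega(n^{k-1})$ allowed edges;
* every vertex outside $Z$ lies in $o(n^{k-1})$ allowed non-edges.

**Correcting the parity.** We want the uncovered set $W$ to satisfy
$$|W\cap A|\equiv q|W|/k\pmod 2.\tag{7}$$
Removing an allowed edge preserves the truth or falsity of (7), and removing any other edge reverses it.

If (7) fails for $W=V$, then $\mathcal P(A,q)$ is a parity barrier. By (2), $H$ is not contained in it, so we can remove one edge that is not allowed. In either case (7) now holds. Greedily cover the rest of $Z$ by disjoint allowed edges. The uncovered set $W$ satisfies (7), avoids $Z$, and has size $km=n-o(n)$.

**Finishing.** The ratio $|W\cap A|/m=k/2+o(1)$ lies strictly between $1$ and $k-1$, because $k\ge3$. Let $j$ be the largest integer with $j\equiv q\pmod2$ and $jm\le|W\cap A|$. Then $0\le j\le k-2$. By (7), there are nonnegative integers $m_1,m_2$ with
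$$m_1+m_2=m,\qquad jm_1+(j+2)m_2=|W\cap A|.$$
We cover $W$ by $m_1$ edges of type $j$ and $m_2$ edges of type $j+2$. Along a subsequence, one of the following holds.

* Both $m_1$ and $m_2$ are $\Omega(n)$. Split $W$ into sets of sizes $km_1$ and $km_2$ containing $jm_1$ and $(j+2)m_2$ vertices of $A$ respectively. Apply Lemma 7 to each.
* One of $m_1,m_2$ is $o(n)$. Choose that many disjoint edges of the corresponding type greedily, which is possible because $W$ contains $\Omega(n^k)$ edges of each allowed type. Apply Lemma 7 to the remaining vertices, with the other type.

So $H$ has a perfect matching in Case (II) as well. Both cases contradict the choice of $H$, and Theorem 1 follows. ∎

## References

1. N. Alon, P. Frankl, H. Huang, V. Rödl, A. Ruciński and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erdős and Samuels, *J. Combin. Theory Ser. A* 119 (2012), 1200–1215.
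2. M. Cao, H. Liu and H. Zhang, A near-optimal linear range for the Erdős matching conjecture, arXiv:2608.19118.
3. D. E. Daykin and R. Häggkvist, Degrees giving independent edges in a hypergraph, *Bull. Austral. Math. Soc.* 23 (1981), 103–109.
4. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964), 183–190.
5. A. Ferber and V. Jain, Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs, arXiv:1903.12207.
6. W. Fu, Y. Han, G. Wang, J. Yan, P. Zhang and Z. Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.
7. J. Han, H. Lu, B. Wang and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.
8. P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, *Mem. Amer. Math. Soc.* 233 (2015), no. 1098.
9. D. Kühn, D. Osthus and A. Treglown, Matchings in 3-uniform hypergraphs, *J. Combin. Theory Ser. B* 103 (2013), 291–305.
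10. R. Lang, Tiling dense hypergraphs, arXiv:2308.12281.
11. Z. Ling, On Samuels' conjecture, arXiv:2608.18392.
12. H. Lu, X. Yu and X. Yuan, Nearly perfect matchings in uniform hypergraphs, *SIAM J. Discrete Math.* 35 (2021).
13. C. McDiarmid, On the method of bounded differences, in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
14. A. Milojević and B. Sudakov, Perfect matchings in hypergraphs and Feige's inequality, arXiv:2610.10380.
15. Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.
16. V. Rödl, A. Ruciński and E. Szemerédi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, *J. Combin. Theory Ser. A* 116 (2009), 613–636.
17. A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs, *J. Combin. Theory Ser. A* 119 (2012), 1500–1522; part II, arXiv:1210.7359.
18. A. Treglown and Y. Zhao, A note on perfect matchings in uniform hypergraphs, *Electron. J. Combin.* 23 (2016); arXiv:1503.03357.
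19. N. Vlassis and P. S. Thomas, An exact distribution-free test for means of nonnegative random variables, arXiv:2607.08415.
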